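# The cubic Szegő flow on Hardy spaces over von Neumann algebras and for non-decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $i\partial_tu=P(uu^*u)$ generates a continuous global flow on every Hardy space $H^2$ over a semifinite von Neumann algebra. Mass and energy are conserved, finite-energy solutions are unconditionally unique, and a stability estimate holds with an absolute constant. This covers operator-valued data on the circle and the line, almost periodic data, and stationary random fields of finite mass density. For ergodic fields the flow is the thermodynamic limit of the periodic one. We also show that smooth quasi-periodic data have global smooth solutions, which need not be almost periodic in time.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. We write $L^p=L^p(\mathcal M,\tau)$, $\langle f,h\rangle=\tau(fh^*)$ and $\|f\|=\|f\|_2$. For a set $S$, the set of adjoints is $S^*$. We call a closed subspace $H^2\subset L^2$ a *Hardy space* if the following hold with $\mathcal A=H^2\cap\mathcal M$.

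* **(H1)** $\mathcal A$ is an algebra and is dense in $H^2$.
* **(H2)** There are orthogonal decompositions $H^2=H^2_0\oplus L^2(\mathcal D)$ and $L^2=H^2\oplus(H_0^2)^*$. Here $\mathcal D$ is a weak\*-closed \*-subalgebra, possibly $\{0\}$, on which $\tau$ is semifinite.
* **(H3)** If $F\in L^1+L^2$ and $\tau(F\phi)=0$ for all $\phi\in\mathcal A+\mathcal A^*$, then $F=0$.

The $H^2$ space of any finite subdiagonal algebra of Arveson [3] is an example. So is the nonnegative spectral subspace of any continuous trace-preserving one-parameter automorphism group (see the Appendix). The second class contains the Hardy spaces of the circle and the line with scalar, matrix or Hilbert–Schmidt values. It also contains the spaces of almost periodic functions, and of stationary random fields, with nonnegative frequencies.

With $P$ the orthogonal projection onto $H^2$, we consider the cubic Szegő equation
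$$i\partial_tu=P(uu^*u).\tag{1.1}$$
Its mass is $\|u\|^2$, its Hamiltonian is $\frac14\|u\|_4^4$, and its energy space is $\mathcal E=H^2\cap L^4$. A *finite-energy solution* on an interval $I$ is a map $u\in C(I;H^2)$, locally bounded in $L^4$, such that $\frac{d}{dt}\langle u,\phi\rangle=-i\tau(uu^*u\phi^*)$ for all $\phi\in\mathcal A$.

The scalar equation on the circle is due to Gérard and Grellier, who found its Lax pair, its commuting hierarchy and an explicit formula for its solutions [9, 10]. Pocovnicu [19] treated the line, and Sun [20, 21] the matrix equation. Gérard and Koch [12] constructed the flow on BMOA. Gérard and Pushnitski extended it to the scalar spaces $H^2(\mathbb T)$ and $H^2(\mathbb R)$ [13, 14], and Gu, Li and Ma [15] recently reached $H^2(\mathbb T;\mathbb C^{m\times n})$.

These three $H^2$ theorems start from an explicit formula built on the shift operator, in line with the program described in [8]. Loss of mass is then excluded by counting spectral multiplicities. The count requires finite multiplicity, so it fails for operator-valued data, and it gives no estimate uniform in the matrix size. A general stationary field has no shift operator to start from.

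**Main question.** *Is (1.1) well-posed at the level of the mass without finite multiplicity, without a shift, and without periodicity or decay?*

The answer is yes, on every Hardy space. For $x>0$ put
$$\eta_x(u)=\tau\big(\min(|u|^2,x|u|^4)\big)^{1/2}.$$
By dominated convergence, $\eta_x(u)\to0$ as $x\to0$ for each $u\in L^2$.

**Theorem 1.1 (Main Result).** *On every Hardy space $H^2$ there is a group of maps $\mathcal W(t)$, $t\in\mathbb R$, with the following properties:*

*(i) $(t,u)\mapsto\mathcal W(t)u$ is continuous from $\mathbb R\times H^2$ to $H^2$, and $\|\mathcal W(t)u\|=\|u\|$;*

*(ii) if $u\in\mathcal E$, then $\mathcal W(t)u$ is a finite-energy solution and $\|\mathcal W(t)u\|_4=\|u\|_4$;*

*(iii) every finite-energy solution on an interval containing $0$ equals $\mathcal W(t)u(0)$;*

*(iv) if $\|u\|,\|\tilde u\|\le M$ and $\eta_x=\max(\eta_x(u),\eta_x(\tilde u))$, then for all $x,\kappa>0$*
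$$\|\mathcal W(t)u-\mathcal W(t)\tilde u\|\le e^{|t|/x}\|u-\tilde u\|+C\eta_\kappa+C\big(|t|M\eta_x/\kappa\big)^{1/2},$$
*where $C$ is an absolute constant.*

**Remark 1.2.** By (i) and (iii), $\mathcal W$ coincides with the flows of [13, 14, 15] in their settings. In (iv) one chooses first $\kappa$ and then $x$ small. The flow is therefore uniformly continuous on bounded sets on which $\eta_x\to0$ uniformly, with a modulus independent of the algebra.

This independence allows us to pass to infinite volume. Let $\mu$ be a translation-invariant Borel probability measure on $\mathcal X=L^2_{\rm loc}(\mathbb R)$ with finite mass density $m(\mu)=\int\!\int_0^1|X(r)|^2\,dr\,d\mu(X)$. The value at the origin, $\xi(X)=\lim_j j\int_0^{1/j}X$, defines an element of $L^2(\mu)$. Call $\mu$ *admissible* if $\xi$ lies in the Hardy space of the translation group, that is, if its spectral measure is carried by $[0,\infty)$. The solution with datum $X$ is then the field
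$$r\mapsto(\mathcal W(t)\xi)(X(\cdot+r)),$$
and we denote its law by $\mu^t$. If $\mu$ is the law of a uniformly random translate of a periodic function, then $\mu^t$ is obtained from the periodic flow of [13].

**Theorem 1.3.** *Let $\mu_n,\mu$ be admissible, with $\mu_n\to\mu$ weakly and $m(\mu_n)\to m(\mu)$. If $\mu$ is ergodic, then $\mu_n^t\to\mu^t$ weakly for every $t$.*

Deift [7] asked whether almost periodic data for the KdV equation give global solutions that are almost periodic in time. See [5, 18, 22, 23] for recent work on non-decaying data for KdV, NLS and Benjamin–Ono. For (1.1) and smooth quasi-periodic data, global existence holds and almost periodicity can fail. Given $\omega\in\mathbb R^\nu$, let $H^2_\omega\subset L^2(\mathbb T^\nu)$ be spanned by the $e^{ik\cdot\theta}$ with $k\cdot\omega\ge0$. A smooth solution $u$ in $H^2_\omega$ gives the quasi-periodic solution $u(t,r\omega)$ on the line.

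**Theorem 1.4.** *(i) For every $\omega$ and every $u_0\in H^2_\omega\cap C^\infty(\mathbb T^\nu)$, the solution $\mathcal W(t)u_0$ is smooth on $\mathbb R\times\mathbb T^\nu$.*

*(ii) There are a rationally independent $\omega\in\mathbb R^2$ and a real analytic $u_0\in H^2_\omega$ whose orbit is not relatively compact in $L^2(\mathbb T^2)$. This solution is not almost periodic in time, and it is unbounded in $W^{s,2}(\mathbb T^2)$ for every $s>0$.*

On the circle, by contrast, all smooth solutions are almost periodic in $L^2$ [11]. The frequency in (ii) comes from a Baire argument, and we do not know whether it can be Diophantine.

The proof of Theorem 1.1 uses neither an explicit formula nor unbounded Hankel operators. We factor $\left(\begin{smallmatrix}1&0\\u^*&1\end{smallmatrix}\right)$ into a unitary matrix and an analytic one. The central estimate is that the unitary factor is a $\sqrt2$-Lipschitz function of $u$ on all of $H^2$. Its entries give commuting, globally Lipschitz vector fields, which play the role of the saturated nonlinearities $|u|^2u/(1+x|u|^2)$. We show that their flows converge as $x\to0$. This works at the level of the mass because the *linearization* of (1.1) is only quadratic in $u$, and we need to test it only on bounded elements.

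Several ingredients have precedents. The strategy is the method of commuting flows of Killip and Vişan [17]. On the scalar circle our vector fields are, up to normalization, those generating the Szegő hierarchy [9, 10]. The factorization is of Arveson's type [3]. Its construction from a Hankel system appears in spectral factorization [16] and in nonlinear Fourier analysis [1, 2], where Lipschitz bounds are proved with constants depending on the data or the dimension. Theorem 1.4(i) builds on the BMO argument of [12].

Section 2 states three auxiliary theorems, and Section 3 deduces Theorem 1.1 from them. They are proved in Sections 4–6. Sections 7 and 8 prove Theorems 1.3 and 1.4, and Section 7 also treats the limit of large matrix size. The Appendix verifies the examples.

## 2. Operator-theoretic framework

### 2.1. Hardy spaces

Let $P_+$, $E$, $P_-$ be the projections onto $H_0^2$, $L^2(\mathcal D)$, $(H_0^2)^*$, so that $P=P_++E$. By (H1), $H^2$ is an $\mathcal A$-bimodule. Hence $(H_0^2)^*$ is an $\mathcal A^*$-bimodule and $H_0^2$ is an $\mathcal A$-bimodule. Thus
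$$P(c^*f)=P(c^*Pf),\qquad P(fc^*)=P((Pf)c^*)\qquad(c\in\mathbb C+\mathcal A,\ f\in L^2),\tag{2.1}$$
and $P_\pm,E$ commute with left and right multiplication by elements of $\mathbb C+\mathcal D\cap L^2$.

We write $(f,h)=\operatorname{Re}\langle f,h\rangle$. Outside Section 8, $C$ denotes absolute constants. The norms $\|\cdot\|_4$ and $\|\cdot\|_\infty$ are lower semicontinuous on $L^2$. We also use the following fact, which is clear for $f\in\mathcal M\cap L^2$ and follows in general by density.

**(S)** If $c_j,c$ are uniformly bounded in $\mathcal M$ and $\|c_j-c\|\to0$, then $c_jf\to cf$ and $fc_j\to fc$ in $L^p$ for all $f\in L^p$, $p=2,4$.

Matrices over $\mathcal M$ carry the trace $\operatorname{Tr}\otimes\tau$.

### 2.2. The unitary factor

**Theorem 2.1 (Proof deferred to Section 4).** *To each $u\in H^2$ one can assign $a,a'\in1+\mathcal A$ and $b,b'\in\mathcal A$ so that*
$$g(u)=\begin{pmatrix}a&-b'\\ b^*&a'^*\end{pmatrix}$$
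*is unitary and, with $G(u)=ab=b'a'$, the following hold:*

*(i) $g(0)=1$, $\|g(\tilde u)-g(u)\|\le\sqrt2\,\|\tilde u-u\|$ and $\|G(\tilde u)-G(u)\|\le\|\tilde u-u\|$;*

*(ii) the derivative of $G$ in any direction $h\in H^2$ is*
$$DG(u)h=a\zeta a'-b'\zeta^*b,\qquad \zeta=P(a^*ha'^*)+P_-(bh^*b');$$

*(iii) $b=P(a^*u)$, and $T(u):=(u-G(u),u)$ equals $\|u\|^2-\|b\|^2$ and satisfies*
$$\|u-b\|^2+2\|a-1\|^2\le T(u),\qquad \|u-b'\|^2+2\|a'-1\|^2\le T(u);$$

*(iv) $\langle G(su),G(tu)\rangle$ is real for all $s,t>0$.*

### 2.3. The saturated equation

For $x>0$ define
$$G_x(u)=x^{-1/2}G(x^{1/2}u),\qquad N_x(u)=\frac{u-G_x(u)}x,\qquad T_x(u)=(u-G_x(u),u).$$
The linearization of the cubic term is the form
$$Q_u(h,k)=\operatorname{Re}\tau\big((uu^*h+uh^*u+hu^*u)k^*\big).$$

**Theorem 2.2 (Proof deferred to Section 5).** *Let $u\in H^2$.*

*(i) $\|G_x(u)\|_\infty\le x^{-1/2}$, $\|u-G_x(u)\|\le2T_x(u)^{1/2}$ and $T_x(u)^{1/2}\le6\eta_x(u)$.*

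*(ii) $\mathcal A$ is dense in $\mathcal E$. The real-linear operator $DG_x(u)$ is symmetric for $(\cdot,\cdot)$. On each of $H^2$ and $\mathcal E$ it is uniformly bounded and strongly continuous in $u\in H^2$.*

*(iii) For $h,k\in\mathcal A$,*
$$|(DN_x(u)h,k)-Q_u(h,k)|\le C\|u\|\,T_x(u)^{1/2}\|h\|_\infty\|k\|_\infty.$$

*(iv) For $u,h,k\in\mathcal E$, we have $|(DN_x(u)h,k)|\le C\|u\|_4^2\|h\|_4\|k\|_4$, and $\langle N_x(u),k\rangle\to\tau(uu^*uk^*)$ as $x\to0$.*

*(v) $T_x(u)/x\to\|u\|_4^4\in[0,\infty]$ as $x\to0$.*

Since $N_x$ is Lipschitz, the equation $i\partial_tu=N_x(u)$ has a global flow $\Psi_x(t)$ on $H^2$.

**Theorem 2.3 (Proof deferred to Section 6).** *(i) $\Psi_x(t)$ is $e^{|t|/x}$-Lipschitz and preserves $\|u\|$ and every $T_y(u)$.*

*(ii) Let $u(s)$, for $s$ between $0$ and $t$, be a trajectory of $\Psi_y$ if $y>0$, or a finite-energy solution of (1.1) if $y=0$. Put $M=\sup_s\|u(s)\|$, $\varepsilon_x=\sup_sT_x(u(s))^{1/2}$ and $\varepsilon_0=0$. Then for all $x,\kappa>0$*
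$$\|u(t)-\Psi_x(t)u(0)\|\le4\varepsilon_\kappa+C\big(|t|M(\varepsilon_x+\varepsilon_y)/\kappa\big)^{1/2}.$$

## 3. Proof of Theorem 1.1

### 3.1. Proof of parts (i) and (iv)

The maps $G_x$ are $1$-Lipschitz and converge pointwise to the identity, by Theorem 2.2(i). Hence $T_x\to0$ uniformly on compact subsets of $H^2$.

Apply Theorem 2.3(ii) to $u(s)=\Psi_y(s)u$, for which $\varepsilon_x=T_x(u)^{1/2}$. Choosing first $\kappa$ and then $x,y$ small, we see that
$$\mathcal W(t)u=\lim_{x\to0}\Psi_x(t)u$$
exists uniformly on compact subsets of $\mathbb R\times H^2$, and that
$$\|\mathcal W(t)u-\Psi_x(t)u\|\le4T_\kappa(u)^{1/2}+C\big(|t|\,\|u\|\,T_x(u)^{1/2}/\kappa\big)^{1/2}.\tag{3.1}$$
The limit is jointly continuous and preserves $\|u\|$ and every $T_y$. Uniform convergence on compact sets also lets us pass to the limit in $\Psi_x(t)\Psi_x(s)=\Psi_x(t+s)$. This proves (i) and the group law. Part (iv) follows from (3.1) and Theorems 2.2(i) and 2.3(i).

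### 3.2. Proof of parts (ii) and (iii)

Let $u_0\in\mathcal E$, $u_x(t)=\Psi_x(t)u_0$ and $u(t)=\mathcal W(t)u_0$. All $T_y$ are conserved, so Theorem 2.2(v) gives $\|u_x(t)\|_4=\|u(t)\|_4=\|u_0\|_4$. Thus $u_x(t)\to u(t)$ weakly in $L^4$ with equal norms. By uniform convexity the convergence is strong.

For $\phi\in\mathcal A$, Theorem 2.2(iv) shows that $\langle N_x(u_x(t)),\phi\rangle$ is bounded uniformly in $x$ and $t$. It differs from $\langle N_x(u(t)),\phi\rangle$ by at most $C\|u_0\|_4^2\|u_x(t)-u(t)\|_4\|\phi\|_4$. It therefore tends to $\tau(uu^*u\phi^*)(t)$, which is continuous in $t$ because $u\in C(\mathbb R;L^3)$. Passing to the limit in the integrated equation for $u_x$ proves (ii).

For any finite-energy solution, $\varepsilon_x\le6x^{1/2}\sup_s\|u(s)\|_4^2$. Letting $x\to0$ and then $\kappa\to0$ in Theorem 2.3(ii) proves (iii). ∎

## 4. Construction of the unitary factor

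In this section we prove Theorem 2.1, working first with $u\in\mathcal A$.

### 4.1. A Hankel system with bounded solutions

The antilinear operators $H^{(r)}f=P(uf^*)$ and $H^{(l)}f=P(f^*u)$ are bounded on $H^2$, and $\langle H^{(r)}f,h\rangle=\langle H^{(l)}h,f\rangle$. Hence $H^{(l)}H^{(r)}\ge0$. Put $v=(1+H^{(l)}H^{(r)})^{-1}u$ and $w=1-H^{(r)}v$. Then
$$w=1-P(uv^*),\qquad v=P(w^*u).\tag{4.1}$$

**Lemma 4.1.** *Let $J=1+E(w-1)$. Then $w^*w+vv^*=J$, and $\delta\le J\le1$ for some $\delta>0$. In particular $w-1,v\in\mathcal A$.*

**Proof.** Put $\beta=w-1\in H^2$. For $\phi\in\mathcal A$, both $\phi v$ and $w\phi$ lie in $H^2$. By (4.1),
$$\tau(vv^*\phi^*)=\langle v,\phi v\rangle=\langle w^*u,\phi v\rangle=\langle uv^*,w\phi\rangle=-\langle\beta,w\phi\rangle=-\tau((\beta+\beta^*\beta)\phi^*).$$
Thus $F=vv^*+\beta^*\beta+\beta$ annihilates $\mathcal A^*$. In particular $\tau((E\beta)e)\le0$ for all projections $e\in\mathcal D\cap L^2$. So $E\beta$ is self-adjoint and $J\le1$.

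The self-adjoint element $w^*w+vv^*-J=F+(P_+\beta)^*$ of $L^1+L^2$ annihilates $\mathcal A^*$, and therefore also $\mathcal A$. It vanishes by (H3). Hence $w$ and $v$ are contractions.

For $\delta<1$ let $e=1_{[0,\delta]}(J)\in\mathcal D\cap L^2$. Since $\|ev\|^2\le\tau(eJ)\le\delta\tau(e)$,
$$(1-\delta)\tau(e)\le\tau(e(1-J))=\langle eu,ev\rangle\le\|u\|_\infty\delta^{1/2}\tau(e).$$
So $e=0$ for small $\delta$. ∎

Put $d=J^{-1/2}\in1+\mathcal D\cap L^2$, $a=wd$ and $b=dv$. Then
$$a+P(ub^*)=d,\qquad b=P(a^*u),\qquad a-d^{-1}\in H_0^2.\tag{4.2}$$
The axioms are unchanged when all products are reversed. The reversed construction gives $a',b',d'$ with
$$a'+P(b'^*u)=d',\qquad b'=P(ua'^*),\qquad a'-d'^{-1}\in H_0^2.\tag{4.3}$$
This defines $g=g(u)$ for $u\in\mathcal A$, with $g(0)=1$.

### 4.2. The factorization

Let
$$\mathbb H=\begin{pmatrix}H_0^2&H^2\\H_0^2&H_0^2\end{pmatrix},\qquad \ell(h)=\begin{pmatrix}0&0\\h^*&0\end{pmatrix},\qquad\Delta=\begin{pmatrix}d&0\\0&d'^{-1}\end{pmatrix}.$$
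The space $M_2(L^2)$ is the orthogonal sum of $\mathbb H$, the diagonal matrices over $L^2(\mathcal D)$, and $\mathbb H^*$. Denote the three projections by $\mathbb P_+,\mathbb E,\mathbb P_-$. The bounded elements of $\mathbb H$ form an algebra, stable under multiplication by $\Delta^{\pm1}$. By (4.2) and (4.3),
$$g^*(1+\ell(u))=\begin{pmatrix}a^*+bu^*&b\\a'u^*-b'^*&a'\end{pmatrix}\in\Delta+\mathbb H,\tag{4.4}$$
$$(1-\ell(u))g=\begin{pmatrix}a&-b'\\b^*-u^*a&a'^*+u^*b'\end{pmatrix}\in\Delta^{-1}+\mathbb H.\tag{4.5}$$
Multiplying gives $g^*g-1\in\mathbb H$. This element is self-adjoint and $\mathbb H\perp\mathbb H^*$, so $g^*g=1$. With $k=g-1\in M_2(L^2)$, the projection $1-gg^*=k^*k-kk^*$ has trace zero. Hence $g$ is unitary. In particular
$$a^*a+bb^*=1,\qquad aa^*+b'b'^*=1,\qquad a'^*a'+b^*b=1,\qquad ab=b'a'.\tag{4.6}$$

### 4.3. Proof of Theorem 2.1(i) and (ii)

Let $\tilde u=u+h\in\mathcal A$, and mark its associated objects with a tilde. Set
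$$Z=\tilde g^*g,\qquad M_1=\tilde g^*\ell(h)g,\qquad M_2=\tilde g^*\ell(h)^*g.$$
Multiply (4.4) for $\tilde u$ by (4.5) for $u$. Then do the same with $u$ and $\tilde u$ exchanged, and take adjoints. This gives
$$Z+M_1\in\tilde\Delta\Delta^{-1}+\mathbb H,\qquad Z-M_2\in\tilde\Delta^{-1}\Delta+\mathbb H^*.\tag{4.7}$$
Hence $\mathbb P_-(Z-1)=-\mathbb P_-M_1$ and $\mathbb P_+(Z-1)=\mathbb P_+M_2$.

For the diagonal part put $\Theta=\tilde\Delta-\Delta$, $X=\Theta\Delta^{-1}$ and $Y=\tilde\Delta^{-1}\Theta$. By (4.7),
$$X+Y=\mathbb E(M_1+M_2),\qquad 2\,\mathbb E(Z-1)=X-Y-\mathbb E(M_1-M_2).$$
Now $\langle X,Y\rangle=\tau(\Theta\Delta^{-1}\Theta\tilde\Delta^{-1})\ge0$, so $\|X-Y\|\le\|X+Y\|$. This is the step that removes all dependence on the size of $\Delta$. By the parallelogram law,
$$\|\mathbb E(Z-1)\|^2\le\tfrac12\|\mathbb E(M_1+M_2)\|^2+\tfrac12\|\mathbb E(M_1-M_2)\|^2=\|\mathbb EM_1\|^2+\|\mathbb EM_2\|^2.$$
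Adding the three components gives
$$\|\tilde g-g\|^2=\|Z-1\|^2\le\|M_1\|^2+\|M_2\|^2=2\|h\|^2.$$
Thus $g$ extends by continuity to $H^2$. The extension is unitary, and $a-1,a'-1,b,b'$ remain in $\mathcal A$.

With $e=\operatorname{diag}(1,0)$, the element $G(u)$ is the $(1,2)$ entry of $geg^*$, and
$$\tilde ge\tilde g^*-geg^*=\tilde g\begin{pmatrix}0&Z_{12}\\-Z_{21}&0\end{pmatrix}g^*.$$
The left side is self-adjoint, so $2\|G(\tilde u)-G(u)\|^2\le\|Z-1\|^2\le2\|h\|^2$. This proves (i).

The same identity gives $G(\tilde u)-G(u)=\tilde aZ_{12}a'+\tilde b'Z_{21}b$. From (4.7), and from its version with $u$ and $\tilde u$ exchanged,
$$Z_{12}=P(\tilde a^*ha'^*)+P_-(\tilde bh^*b'),\qquad Z_{21}^*=-P(a^*h\tilde a'^*)-P_-(bh^*\tilde b').$$
By (S), these formulas extend to all $u,h\in H^2$. Replace $h$ by $\epsilon h$, divide by $\epsilon$, and use (S) again as $\epsilon\to0$. This proves (ii).

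### 4.4. Proof of Theorem 2.1(iii) and (iv)

By continuity we may assume $u\in\mathcal A$. Since $b=P(a^*u)$, we have $\langle G(u),u\rangle=\langle b,a^*u\rangle=\|b\|^2$. With $\alpha=a-1$, (4.2) gives
$$\langle u-b,b\rangle=-\langle\alpha^*u,b\rangle=-\langle ub^*,\alpha\rangle=\langle a-d,\alpha\rangle=\|\alpha\|^2+\langle d-1,1-d^{-1}\rangle\ge\|\alpha\|^2.$$
Hence $T(u)=\|u\|^2-\|b\|^2\ge\|u-b\|^2+2\|\alpha\|^2$. The same argument applied to $G=b'a'$ completes (iii).

For (iv), let $s\ne t$, and let $w_s,v_s,J_s$ be associated with $su$. Put $X=w_t^*w_s-1$ and $Y=v_tv_s^*$. By (2.1) and (4.1),
$$P(w_t^*(w_s-1))=-sP(w_t^*uv_s^*)=-\tfrac stPY.$$
Therefore $PX=J_t-1-\frac stPY$, and symmetrically $P(X^*)=J_s-1-\frac tsP(Y^*)$. It follows that
$$P_+X=-\tfrac stP_+Y,\qquad P_-X=-\tfrac tsP_-Y,$$
$$EY=\frac{st(J_t-J_s)}{s^2-t^2},\qquad 1+EX=\frac{s^2J_s-t^2J_t}{s^2-t^2}.$$
Since $G(su)=w_sJ_s^{-1}v_s$,
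$$\langle G(su),G(tu)\rangle=\tau\big(J_t^{-1}(1+X)J_s^{-1}Y^*\big).$$
The terms $P_\pm X$ contribute real multiples of $\|J_t^{-1/2}(P_\pm Y)J_s^{-1/2}\|^2$. The rest is $\tau(KY^*)$, where
$$K=J_t^{-1}(1+EX)J_s^{-1}=\frac{s^2J_t^{-1}-t^2J_s^{-1}}{s^2-t^2}\in1+L^2(\mathcal D).$$
We have $\tau(KY^*)=\langle v_s,v_t\rangle+\langle K-1,EY\rangle$. The first term is real because $v_s=s(1+s^2H^{(l)}H^{(r)})^{-1}u$. The second is real because $K$ and $EY$ are self-adjoint. ∎

## 5. Estimates for the saturated nonlinearity

We prove Theorem 2.2. Since $T_x(u)=x^{-1}T(x^{1/2}u)$, each inequality reduces by scaling to $x=1$. Write $T=T(u)$, $G=G(u)$, $\alpha=a-1$ and $\alpha'=a'-1$.

### 5.1. Proof of Theorem 2.2(i)

The entries of $g$ are contractions, so $\|G\|_\infty\le1$ and $\|u-G\|\le\|u-b\|+\|\alpha\|\le2T^{1/2}$. Also $\|\alpha\|_4^2\le2\|\alpha\|$. By (4.6), $\|b\|_4^2=\|1-a^*a\|\le2\|\alpha\|$, and likewise for $b'$. Hence
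$$\|\alpha\|_4^2,\ \|\alpha'\|_4^2,\ \|b\|_4^2,\ \|b'\|_4^2,\ \|G\|_4^2\le(2T)^{1/2}.\tag{5.1}$$
By (4.6), $\|u\|^2=\|a^*u\|^2+\|b'^*u\|^2$. Since $b=P(a^*u)$,
$$T=\|P_-(\alpha^*u)\|^2+\|b'^*u\|^2\le\|\alpha^*u\|^2+\|b'^*u\|^2.$$
Split $u=u_1+u_2$ with $u_1=u\,1_{(1,\infty)}(|u|)$, so that $\|u_1\|^2+\|u_2\|_4^4=\eta_1(u)^2$. By (5.1),
$$T^{1/2}\le\sqrt5\,\|u_1\|+(8T)^{1/4}\|u_2\|_4\le\sqrt5\,\|u_1\|+\tfrac12T^{1/2}+\sqrt2\,\|u_2\|_4^2.$$
Thus $T^{1/2}\le6\eta_1(u)$.

### 5.2. Proof of Theorem 2.2(ii)

By (5.1),
$$\|G_x(u)\|_4^4\le2T_x(u)/x.\tag{5.2}$$
For $u\in\mathcal E$ the right side is at most $72\|u\|_4^4$. So the elements $G_x(u)\in\mathcal A$ converge to $u$ weakly in $\mathcal E$, and $\mathcal A$ is dense in $\mathcal E$.

Next we show that $\|Pf\|_4\le\sqrt2\|f\|_4$ for $f\in L^2\cap L^4$, following M. Riesz's argument for even exponents. Let $u=Pf$. If $u\in\mathcal A$, then self-adjointness of $uu^*$ and (2.1) give
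$$\|u\|_4^4=\|uu^*\|^2\le2\|P(uu^*)\|^2=2\|P(fu^*)\|^2\le2\|f\|_4^2\|u\|_4^2.$$
In general, apply this case to $s^{-1}b(su)=P(a(su)^*f)\in\mathcal A$, which tends to $u$ in $L^2$ as $s\to0$. Boundedness and strong continuity of $DG$ now follow from Theorem 2.1(i), (ii) and (S).

Put $Ah=a^*ha'^*$, $Bh=bh^*b'$ and $Rh=P_-(Ah-Bh)$. Then $\zeta=Ah-Rh$, and
$$(DG(u)h,k)=(\zeta,Ak-Bk)=(Ah,Ak)-(Ah,Bk)-(Rh,Rk).$$
By (4.6),
$$(Ah,Ak)=\operatorname{Re}\tau\big((1-b'b'^*)h(1-b^*b)k^*\big),\qquad (Ah,Bk)=\operatorname{Re}\tau(Gh^*Gk^*).$$
Therefore
$$(DN_1(u)h,k)=\operatorname{Re}\tau\big((b'b'^*h+Gh^*G+hb^*b-b'b'^*hb^*b)k^*\big)+(Rh,Rk).\tag{5.3}$$
This expression is symmetric in $h$ and $k$.

### 5.3. Proof of Theorem 2.2(iii)–(v)

For $h\in H^2$ we have $Rh=P_-(\alpha^*ha'^*+h\alpha'^*-bh^*b')$. By Theorem 2.1(iii) and (5.1),
$$\|Rh\|\le CT^{1/2}\|h\|_\infty,\qquad\|Rh\|\le CT^{1/4}\|h\|_4.\tag{5.4}$$
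Each of $b,b',G$ lies within $2T^{1/2}$ of $u$ in $L^2$, and $T\le\|u\|^2$. So the first three terms of (5.3) differ from $Q_u(h,k)$ by at most $C\|u\|T^{1/2}\|h\|_\infty\|k\|_\infty$. By (5.1) and (5.4), the other two are at most $CT\|h\|_\infty\|k\|_\infty$. This proves (iii).

Hölder's inequality, (5.1) and (5.4) bound (5.3) by $CT^{1/2}\|h\|_4\|k\|_4$. As $T^{1/2}\le6\|u\|_4^2$, this is the inequality in (iv). Together with (iii) and density, it gives $(DN_x(u)h,k)\to Q_u(h,k)$ for $u,h,k\in\mathcal E$. Hence
$$(N_x(u),k)=\int_0^1(DN_x(su)u,k)\,ds\longrightarrow\operatorname{Re}\tau(uu^*uk^*).$$
Replacing $k$ by $ik$ completes (iv).

For $u\in\mathcal E$, part (v) is the case $k=u$. For $u\notin L^4$, it follows from (5.2) and lower semicontinuity. ∎

## 6. Comparison of the commuting flows

We prove Theorem 2.3. Let $V_1,V_2$ be real linear combinations of the identity and the maps $G_x$. By Theorem 2.1(iv), and since $G_x(u)\to u$ as $x\to0$,
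$$(V_1(u),iV_2(u))=0.\tag{6.1}$$
Differentiating and using the symmetry of the derivatives gives
$$DV_1(u)[iV_2(u)]=DV_2(u)[iV_1(u)].\tag{6.2}$$

### 6.1. Proof of Theorem 2.3(i)

For two trajectories of $\Psi_x$,
$$\frac d{dt}\|u-\tilde u\|^2=\frac2x\big(i(G_x(u)-G_x(\tilde u)),u-\tilde u\big),$$
which gives the Lipschitz bound. The mass is conserved by (6.1). By symmetry and (6.1),
$$\frac d{dt}(G_y(u),u)=(-iN_x(u),DG_y(u)u)=\frac d{ds}\Big|_{s=1}(-iN_x(u),G_y(su)).$$
This vanishes by (6.1), because $G_y(su)=sG_{s^2y}(u)$. So $T_y$ is conserved.

### 6.2. Proof of Theorem 2.3(ii)

The operator $DN_x(u)$ is bounded and strongly continuous in $u$. Gronwall's lemma applied to difference quotients shows that $\Psi_x(t)$ has directional derivatives, and that $D\Psi_x(t)(f)$ is the propagator of $\dot h=-iDN_x(\Psi_x(t)f)h$. By (6.2), $h=iN_y(\Psi_x(t)f)$ solves this equation. Thus
$$D\Psi_x(t)(f)[iN_y(f)]=iN_y(\Psi_x(t)f)\qquad(y>0).\tag{6.3}$$

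Fix $k\in\mathcal A$ and put
$$F(s,f)=(G_\kappa(z),k),\qquad z=\Psi_x(t-s)f.$$
The gradient of $F$ in $f$ is $\nabla F=D\Psi_x(t-s)(f)^{\mathsf T}DG_\kappa(z)k$. By Theorem 2.2(ii), the Dyson series of the transposed propagator converges on $\mathcal E$, and each of its terms is strongly continuous in $(s,f)$. Hence $\nabla F$ is continuous from $\mathbb R\times H^2$ to $\mathcal E$. By (6.2) and (6.3), for $y>0$,
$$\partial_sF=(DN_x(z)[iG_\kappa(z)],k),\qquad(iN_y(f),\nabla F)=(DN_y(z)[iG_\kappa(z)],k).\tag{6.4}$$

We claim that, with $z=\Psi_x(t-s)u(s)$,
$$\frac d{ds}F(s,u(s))=(DN_x(z)[iG_\kappa(z)],k)-(DN_y(z)[iG_\kappa(z)],k),\tag{6.5}$$
where for $y=0$ the last term means $Q_z(iG_\kappa(z),k)$. For $y>0$ this is the chain rule and (6.4).

Let $y=0$. The functionals $\phi\mapsto(u(s')-u(s),\phi)/(s'-s)$ are uniformly bounded on $\mathcal E$, by the equation and the density of $\mathcal A$. As $s'\to s$ they converge on $\mathcal A$, and hence on $\mathcal E$, to
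$$\operatorname{Re}\big(-i\tau(uu^*u\phi^*)\big)=\lim_{y'\to0}(-iN_{y'}(u(s)),\phi).$$
Moreover,
$$F(s',u(s'))-F(s',u(s))=\Big(u(s')-u(s),\ \int_0^1\nabla F\big(s',(1-\theta)u(s)+\theta u(s')\big)\,d\theta\Big),$$
and the integral tends to $\nabla F(s,u(s))$ in $\mathcal E$. So the derivative in (6.5) exists and equals $\partial_sF-\lim_{y'\to0}(iN_{y'}(u(s)),\nabla F)$. The claim follows from (6.4) and Theorem 2.2(iii).

By part (i), $z$ has the same norm and the same values $T_x,T_y$ as $u(s)$. Compare both terms of (6.5) with $Q_z(iG_\kappa(z),k)$, using Theorem 2.2(iii). This gives
$$|F(t,u(t))-F(0,u(0))|\le C|t|M(\varepsilon_x+\varepsilon_y)\kappa^{-1/2}\|k\|_\infty.$$
Choose $k=G_\kappa(u(t))-G_\kappa(\Psi_x(t)u(0))$. Then the left side is $\|k\|^2$, and $\|k\|_\infty\le2\kappa^{-1/2}$. Finally, $\|u(t)-\Psi_x(t)u(0)\|\le4\varepsilon_\kappa+\|k\|$ by Theorem 2.2(i). ∎

## 7. Limits of infinite volume and infinite dimension

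### 7.1. Convergence along varying Hardy spaces

Let $H_n^2$ and $H^2$ be Hardy spaces over $(\mathcal M_n,\tau_n)$ and $(\mathcal M,\tau)$, where all traces are states. Let $\mathcal C$ be a unital C\*-algebra with unital \*-homomorphisms $\pi_n:\mathcal C\to\mathcal M_n$ and $\pi:\mathcal C\to\mathcal M$. Assume that $\pi(\mathcal C)$ is weak\*-dense and that
$$\tau_n(\pi_nc)\to\tau(\pi c),\qquad\|P_n\pi_nc\|\to\|P\pi c\|\qquad(c\in\mathcal C).\tag{7.1}$$

Write $f_n\rightsquigarrow f$ if for each $\epsilon>0$ there is $c\in\mathcal C$ with $\|f-\pi c\|<\epsilon$ and $\limsup\|f_n-\pi_nc\|<\epsilon$. Equivalently, $\|f_n-\pi_nc\|\to\|f-\pi c\|$ for all $c$. This convergence has the following properties.

* It respects linear combinations, adjoints and norms, and it is stable under approximation that is asymptotically uniform in $n$.
* It implies $P_nf_n\rightsquigarrow Pf$, by polarization in (7.1).
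* It respects products when one factor and its limit are uniformly bounded in operator norm. To see this, approximate the other factor first.
* Every $f\in\mathcal M$ is the limit of a sequence bounded in operator norm, by Kaplansky's density theorem and a diagonal argument.

**Theorem 7.1.** *If $u_n\in H_n^2$ and $u_n\rightsquigarrow u$, then $\mathcal W_n(t)u_n\rightsquigarrow\mathcal W(t)u$ for all $t$.*

**Proof.** We first show that $G(u_n)\rightsquigarrow G(u)$. Since $G$ is $1$-Lipschitz on each space, we may assume $u\in\mathcal A$ and $u_n\in\mathcal A_n$, with no uniform bound on $\|u_n\|_\infty$.

Let $w_n,v_n$ and $w,v$ be as in Section 4.1. Choose bounded sequences $\hat w_n\rightsquigarrow w$ and $\hat v_n\rightsquigarrow v$. The differences $p_n=w_n-\hat w_n$ and $q_n=v_n-\hat v_n$ are uniformly bounded. By (4.1),
$$p_n=-P_n(u_nq_n^*)+o(1),\qquad q_n=P_n(p_n^*u_n)+o(1)$$
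in $L^2$ norm. In particular $p_n-P_np_n$ and $q_n-P_nq_n$ are $o(1)$. Hence
$$\|p_n\|^2+\|q_n\|^2=-\tau_n(u_nq_n^*p_n^*)+\tau_n(p_n^*u_nq_n^*)+o(1)=o(1).$$
So $w_n\rightsquigarrow w$ and $v_n\rightsquigarrow v$, and $J_n\rightsquigarrow J\ge\delta$ by Lemma 4.1.

Take $\psi\in C[0,1]$ with $\psi(s)=1/s$ for $s\ge\delta$. Polynomial approximation gives $\psi(J_n)\rightsquigarrow J^{-1}$. Thus $w_n\psi(J_n)v_n\rightsquigarrow G(u)$, while
$$\|G(u_n)-w_n\psi(J_n)v_n\|=\|a_n(1-J_n\psi(J_n))b_n\|\to0.$$

It follows that $N_x$ respects $\rightsquigarrow$ and that $T_x(u_n)\to T_x(u)$. The error in Euler's scheme for $\Psi_x(t)$ is bounded in terms of $x$, $t$, the step and the mass alone. So $\Psi_x(t)$ also respects $\rightsquigarrow$. The theorem now follows from (3.1). ∎

### 7.2. Proof of Theorem 1.3

Take $\mathcal M_n=L^\infty(\mu_n)$, $\mathcal M=L^\infty(\mu)$ and $\mathcal C=C_b(\mathcal X)$. For $c\in\mathcal C$, the covariance functions of the fields $r\mapsto c(X(\cdot+r))$ converge pointwise. By Lévy's continuity theorem, the spectral measures $\rho_n$ of the centered fields converge weakly to the limiting one, $\rho$. Ergodicity gives $\rho(\{0\})=0$. Hence
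$$\|P_nc\|^2=\Big|\int c\,d\mu_n\Big|^2+\rho_n([0,\infty))\longrightarrow\|Pc\|^2,$$
and (7.1) holds.

Since $m(\mu_n)\to m(\mu)$, the continuous function $\int_0^2|X|^2$ is uniformly integrable for the $\mu_n$. So $\xi_j(X)=j\int_0^{1/j}X$ satisfies $\xi_j\rightsquigarrow\xi_j$ for each fixed $j$. For the same reason,
$$\|\xi-\xi_j\|^2_{L^2(\mu_n)}=\int\!\!\int_0^1|X(r)-\xi_j(X(\cdot+r))|^2\,dr\,d\mu_n\longrightarrow\|\xi-\xi_j\|_{L^2(\mu)}^2.$$
The last quantity tends to $0$ as $j\to\infty$. Thus $\xi\rightsquigarrow\xi$, and Theorem 7.1 gives $\mathcal W_n(t)\xi\rightsquigarrow\mathcal W(t)\xi$.

For $c\in\mathcal C$, the field $r\mapsto c(X(\cdot+r))$ depends continuously on $X$, so it converges in law. The solution fields are approximated by such fields in mean square on bounded intervals, asymptotically uniformly in $n$. They therefore converge in law as well. ∎

**Remark 7.2.** Ergodicity cannot be dropped. Let $U$ be the periodic solution with datum $1+e^{i\theta}$, and let $X_n(r)=U(0,\theta+r/n)$ with $\theta$ uniform. Then $\mu_n^t$ tends to the law of the random constant $U(t,\theta)$. The limiting datum is a random constant, and so it evolves by $i\dot u=|u|^2u$. At $t=0$ the derivatives of the expectation of $|u|^2u$ under these two evolutions differ by $2i$.

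### 7.3. Large matrices

**Corollary 7.3.** *Let $U_n=\sum_{k\ge0}C_{n,k}z^k\in H^2(\mathbb T;\mathbb C^{n\times n})$, with $\sup_n\|C_{n,k}\|_\infty<\infty$ for each $k$. Suppose that, for the normalized traces, $(C_{n,k})_k$ converges in \*-distribution to a family $(c_k)_k$ generating a tracial von Neumann algebra $\mathcal N$. Suppose also that $\|U_n\|^2\to\sum_k\|c_k\|^2<\infty$, and put $u=\sum_kc_kz^k$. Then for each $t$ the Fourier coefficients of the solutions satisfy*
$$\sum_k\Big|\tfrac1n\operatorname{tr}|\hat U_n(t,k)|^2-\|\hat u(t,k)\|^2\Big|\to0.$$

**Proof.** Let $\mathcal B$ be the unital C\*-algebra generated by the elements $(C_{n,k})_n\oplus c_k$, and let $\mathcal C=C(\mathbb T;\mathcal B)$. Then (7.1) holds and $U_n\rightsquigarrow u$. Theorem 7.1 gives convergence for each $k$, and conservation of mass upgrades it to convergence in $\ell^1$. ∎

## 8. Quasi-periodic solutions

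Here $\mathcal M=L^\infty(\mathbb T^\nu)$ and $H^2=H^2_\omega$, and $\mathcal A$ is a finite subdiagonal algebra. We use two classical facts.

* $\|Pf\|_q\le Cq\|f\|_q$ for $2\le q<\infty$. This is M. Riesz's theorem, transferred along the linear flow [6].
* For every $\epsilon>0$, each $F\in\mathcal A$ is a product $fh$ with $f,h\in H^2$ and $\|f\|\|h\|\le\|F\|_1+\epsilon$. This is the Riesz factorization theorem; see [4].

Let $H_uf=P(u\bar f)$. The second fact gives $|\int u\bar F|\le\|H_u\|\|F\|_1$ for $F\in\mathcal A$. By the Hahn–Banach theorem and the first fact,
$$u=P\varphi\ \text{ with }\ \|\varphi\|_\infty\le\|H_u\|,\qquad\|u\|_q\le Cq\|H_u\|.\tag{8.1}$$

### 8.1. Proof of Theorem 1.4(i)

For $s>\nu/2$, the space $W^{s,2}$ is an algebra on which $P$ is bounded. So there is a local smooth solution $u$, which equals $\mathcal W(t)u_0$ by Theorem 1.1(iii). By the tame product estimate it continues as long as $\|u\|_\infty$ stays bounded. We may assume $u_0\ne0$.

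Let $\mathsf Tf=P(|u|^2f)$. Splitting $u\bar f=P(u\bar f)+P_-(u\bar f)$, as in [9], gives
$$H_{P(|u|^2u)}f=\mathsf TH_uf+H_u\big(u\overline{P_-(u\bar f)}\big)=(\mathsf TH_u+H_u\mathsf T-H_u^3)f.$$
Hence $\partial_tH_u=[\frac i2H_u^2-i\mathsf T,H_u]$, and $\Lambda=\|H_{u(t)}\|\le\|u_0\|_\infty$ is constant in time.

A first derivative $h=\partial_{\theta_j}u\in H^2$ satisfies
$$i\partial_th=2|u|^2h-2P_-(|u|^2h)+P(u^2\bar h).$$
With $\varphi$ as in (8.1), the bimodule properties give
$$P_-(|u|^2h)=P_-\big(uP_-(\bar\varphi h)\big),\qquad P(u^2\bar h)=uP(\varphi\bar h)+P\big(\varphi P_-(u\bar h)\big).$$
The term $2|u|^2h$ does not change $|h|$. Thus $Y=\|u\|_{W^{1,2\nu}}$ satisfies $|\dot Y|\le C\Lambda\|u\|_\infty Y$, where $C$ now depends on $\nu$. The undifferentiated part of the norm is handled in the same way, using $i\partial_tu=|u|^2u-P_-(|u|^2u)$.

Let $S=\|u\|_\infty$. Since $W^{1,2\nu}\subset C^{1/2}$, we have $|u|\ge S/2$ on a ball of radius $c(S/Y)^2$. By (8.1), $S\,(c(S/Y)^{2\nu})^{1/q}\le Cq\Lambda$. Taking $q=2+\log_+(Y/S)$ gives $S\le C\Lambda\log(2+Y/\Lambda)$. Therefore
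$$|\dot Y|\le C\Lambda^2Y\log(2+Y/\Lambda),$$
so $Y$ and $S$ stay bounded on bounded time intervals. ∎

### 8.2. Proof of Theorem 1.4(ii)

Write $\omega=(1,\lambda)$, and let $P_\lambda$ be the corresponding projection. Let $\mathcal L$ be the set of $\lambda$ such that $k\cdot\omega\ne0$ whenever $k_1$ is odd. It is a $G_\delta$ subset of $\mathbb R$. It contains the irrationals and all fractions $p/q$ with $p$ even and $q$ odd.

Let $\mathcal Y$ be the Banach space of functions $f$ on $\mathbb T^2$ with $\sum_k|\hat f(k)|e^{|k|}<\infty$ and $\hat f(k)=0$ for even $k_1$. For $(\lambda,f)\in\mathcal L\times\mathcal Y$, let $u$ be the smooth solution with datum $u_0=P_\lambda f$. By uniqueness it keeps the same parity. On functions of this parity, $P_\lambda$ is strongly continuous in $\lambda\in\mathcal L$. Gronwall's lemma in $W^{2,2}$ then shows that $u(t)$ depends continuously on $(\lambda,f)$.

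Let $\Pi_K$ be the projection onto the frequencies $|k|>K$. Put $\gamma(u_0)=c_0\|u_0\|^7/\|u_0\|_\infty^6$, with an absolute constant $c_0>0$ fixed below. The set
$$O_K=\{(\lambda,f):\ u_0\neq0,\ \ \|\Pi_Ku(t)\|>\gamma(u_0)\text{ for some }t>0\}$$
is open. We show that it is dense.

It suffices to approximate a pair with $u_0\ne0$ and $\lambda=p/q$, where $p$ is even and $q$ is odd. The orbits of the linear flow are then circles, and $u$ solves the periodic Szegő equation on each of them. On each circle the $L^2$ and $L^4$ norms of $u(t)$ are constant. By (8.1) with $\nu=1$, its $L^6$ norm is at most $C\|u_0\|_\infty$.

Let $\chi(\theta)=\cos(j(p\theta_1-q\theta_2))$, which is constant on these circles. Choose the integer $j>2K$ so large that $\int\chi^2|u_0|^4\ge\frac13\|u_0\|^4$. For any $t$, put $U(s,\theta)=u(t+s\chi(\theta),\theta)$. Then $i\partial_sU=\chi P(|U|^2U)$, and
$$\|U(s)\|=\|u_0\|,\qquad\int\chi^2|U(s)|^4=\int\chi^2|u_0|^4,\qquad\|U(s)\|_6\le C\|u_0\|_\infty.$$
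Hence $\|U(s)-U(0)\|\le Cs\|u_0\|_\infty^3$ for $s\ge0$. The function $I(s)=\operatorname{Im}\int\chi\,U(0)\overline{U(s)}$ therefore satisfies
$$I'(s)=\operatorname{Re}\int\chi^2U(0)\,|U(s)|^2\overline{U(s)}\ge\tfrac13\|u_0\|^4-Cs\|u_0\|_\infty^6.$$
Take $\delta=\|u_0\|^4/(6C\|u_0\|_\infty^6)$. Then $I(\delta)\ge4\gamma(u_0)\|u_0\|$ for a suitable absolute $c_0$.

Since $j>2K$, the parts of $U(0)$ and $U(\delta)$ with $|k|\le K$ do not interact in $I(\delta)$. So, for every $t$,
$$\|\Pi_KU(0)\|+\|\Pi_KU(\delta)\|\ge4\gamma(u_0).\tag{8.2}$$

Now let $\rho=(1+\epsilon\chi)^{1/2}$ and $t=\delta/\epsilon$. Since $\rho$ is constant on the circles, the solution with datum $P_\lambda(\rho f)=\rho u_0$ equals
$$\rho(\theta)\,u(\rho(\theta)^2t,\theta)=\rho\,U(\delta)$$
at time $t$. Also $U(0)=u(t)$. As $\epsilon\to0$, we have $\rho\to1$ uniformly and $\rho f\to f$ in $\mathcal Y$. By (8.2), for every small $\epsilon$ at least one of $(\lambda,f)$ and $(\lambda,\rho f)$ lies in $O_K$. Thus $O_K$ is dense.

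By Baire's theorem, $\bigcap_KO_K$ contains a pair with $\lambda$ irrational. For that pair, $\sup_t\|\Pi_Ku(t)\|>\gamma(u_0)>0$ for every $K$. The orbit is therefore not relatively compact in $L^2$, and it is unbounded in $W^{s,2}$ for all $s>0$. ∎

## Appendix. Verification of the examples

**Finite subdiagonal algebras.** Let $\tau(1)=1$, and let $\mathcal A_0$ be a unital weak\*-closed subalgebra such that $\mathcal A_0+\mathcal A_0^*$ is weak\*-dense. Suppose that the trace-preserving conditional expectation $E$ onto $\mathcal D=\mathcal A_0\cap\mathcal A_0^*$ is multiplicative on $\mathcal A_0$. The closure $H^2$ of $\mathcal A_0$ in $L^2$ is an $\mathcal A_0$-bimodule. For $c\in H^2\cap\mathcal M$ we get $c\mathcal A_0\subset H^2$, and so $cH^2\subset H^2$. This is (H1). Density and the identity $\tau(cc')=\tau(E(c)E(c'))$ on $\mathcal A_0$ give (H2). Weak\*-density gives (H3).

**Automorphism groups.** Let $(\sigma_r)_{r\in\mathbb R}$ be a pointwise weak\*-continuous group of trace-preserving automorphisms. It acts as a strongly continuous unitary group on $L^2$. Let $H^2$ and $H_0^2$ be its spectral subspaces for $[0,\infty)$ and $(0,\infty)$. Taking adjoints reverses the spectrum. The fixed vectors form $L^2(\mathcal D)$, where $\mathcal D$ is the weak\*-closure of the fixed elements of $\mathcal M\cap L^2$. This is (H2).

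An element $f$ lies in $H^2$ exactly when $r\mapsto\sigma_r(f)$ has a bounded holomorphic extension to the upper half-plane, continuous up to the boundary. The extension is a Poisson integral, so it is bounded in $\mathcal M$ when $f\in\mathcal A$. Multiplying extensions shows that $\mathcal A$ is an algebra.

Finally, take $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and let $m_j(s)=\psi(s/j)-\psi(js)$. The spectral multipliers $m_j$ are convolutions along $\sigma$ with kernels bounded in $L^1(\mathbb R)$. Their restrictions $m_j^\pm$ to the two half-lines also have integrable kernels. For $f\in\mathcal M\cap L^2$, the mean ergodic theorem gives $Ef\in\mathcal M$. Then $Ef+m_j^+f\in\mathcal A$ tends to $Pf$, which completes (H1). The elements $Ef+m_jf\in\mathcal A+\mathcal A^*$ are bounded in $\mathcal M$ and tend to $f$ in $L^2$. So any $F$ as in (H3) annihilates $\mathcal M\cap L^2$, and $F=0$.
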